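\documentclass[reviewcopy]{elsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\re{\mathop{\rm Re}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}

\begin{document}
\begin{frontmatter}
\title{A direct proof of the recurrence for Mellin transforms\\ of $GL(n,\R)$ Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for all $n\ge2$, of the recurrence relation of Stade and Trinh for the Mellin transform $T_{n,a}(s)$ of the spherical Whittaker function on $GL(n,\R)$. Earlier proofs rest on recursive integral formulas. Ours starts from the definition of a Whittaker function, and its one computation is the expansion of the operator $\det(\partial/\partial P)$, on positive definite matrices $P$, along its last row and column.

The relation comes out with a free parameter. When $n=4$, two choices of this parameter give relations that Stade and Trinh found by elimination.
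\end{abstract}
\end{frontmatter}

\section{Introduction; background and notation}

Stade and Trinh, in \cite{ST}, found an explicit recurrence relation, valid for every $n\ge2$, for the Mellin transform $T_{n,a}(s)$ of the spherical Whittaker function on $GL(n,\R)$. That relations of this type exist had been shown by Friedberg and Goldfeld \cite{FG}, by means of invariant differential operators. Such relations are an ingredient in applications of the Kuznetsov formula, cf.\ \cite{GSW}.

We know of two proofs of the explicit relation. The original one starts from the $(n-2)$-fold Mellin--Barnes integral of Ishii and Stade \cite{IS}, which expresses $T_{n,a}$ through its $GL(n-1,\R)$ counterpart, and then establishes by induction a combinatorial identity that makes an integrand vanish. The second is due to O'Connell \cite[Section 2.4]{OC}, who showed that the relation is equivalent to the Mellin transform of the eigenvalue equations of the quantum Toda lattice. Those equations are quoted there as a consequence of Givental's integral \cite{Giv} and of an intertwining relation between consecutive ranks \cite[Lemma 4.1]{GKLO}. Each proof thus depends on a prior theorem that represents the Whittaker function as an iterated integral.

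Here we derive the relation from the definition of a Whittaker function. We write down one invariant differential operator, a determinant with commuting entries, and compute it on diagonal matrices by completing a square. The same computation supplies its eigenvalue. No integral formula for the Whittaker function, no combinatorial identity, and no result on the Toda lattice is needed. Afterwards we look briefly at the case $n=4$.

The plan of taking Mellin transforms of differential equations is that of \cite{FG}. Our operator is classical: it is Cayley's operator for symmetric matrices, used by G\aa rding \cite{Gar}, Selberg \cite{Sel} and Maass \cite{Maass}, and its eigenvalues on power functions are well known. The right-hand side of \eqref{radial} below is the generating function of the Toda Hamiltonians, whose connection with Whittaker functions goes back to Kostant \cite{Kos}; explicit differential equations for Whittaker functions have also been obtained from the noncommutative Capelli determinant, cf.\ \cite{IO}. Our contribution is the elementary calculation that leads from Cayley's operator to the recurrence.

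We keep the conventions of \cite{ST}. Let $\mathscr H^n=GL(n,\R)/(O(n,\R)\cdot\R^*)$, and let $D$ be its algebra of $GL(n,\R)$-invariant differential operators. Each point of $\mathscr H^n$ has a unique representative $z=xy$, with $x$ in the group $X_n$ of unipotent upper triangular matrices and
\[
y=\diag(y_1y_2\cdots y_{n-1},\ y_2\cdots y_{n-1},\ \ldots,\ y_{n-1},\ 1),\qquad y_j>0.
\]
Fix $a\in\C^n$ with $a_1+\cdots+a_n=0$, and put
\[
y^\rho=\prod_{j=1}^{n-1}y_j^{j(n-j)/2},\qquad
H_a(xy)=y^\rho\prod_{j=1}^{n-1}y_j^{2(a_1+\cdots+a_j)}.
\]
We write $\lambda_a(d)$ for the eigenvalue of $d\in D$ on the power function $H_a$. For real $\kappa$, let $\Theta_\kappa$ be the character of $X_n$ given by
\[
\Theta_\kappa(x)=\exp\bigl(2i\kappa(x_{1,2}+x_{2,3}+\cdots+x_{n-1,n})\bigr).
\]

\begin{defn}\label{whit}
A smooth function $W$ on $\mathscr H^n$ is a Whittaker function of type $a$ if
\[
dW=\lambda_a(d)W\quad(d\in D),\qquad W(xz)=\Theta_\pi(x)W(z)\quad(x\in X_n,\ z\in\mathscr H^n).
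\]
\end{defn}

Let $W_{n,a}$ be Jacquet's rapidly decreasing Whittaker function of type $a$ \cite{Jac}. Its normalization will not matter, since our relations are linear. For $s\in\C^{n-1}$, its Mellin transform is
\begin{equation}\label{mellin}
T_{n,a}(s)=2^{n-1}\int_{(\R^+)^{n-1}}y^{-\rho}\,W_{n,a}(y)\prod_{j=1}^{n-1}(\pi y_j)^{2s_j}\,\frac{dy_j}{y_j}.
\end{equation}
The integral converges absolutely when all the $\re s_j$ are large, and it continues meromorphically to $\C^{n-1}$ \cite{FG,Sta}. These two facts, which serve to define $T_{n,a}$, are the only properties of $W_{n,a}$ that we use beyond Definition \ref{whit}.

We close this section by passing to positive definite matrices $P=(p_{j\ell})$. The map $z\mapsto zz^{\top}$ identifies functions on $\mathscr H^n$ with functions of $P$ that are homogeneous of degree zero, and $g\in GL(n,\R)$ then acts by $P\mapsto gPg^\top$. At a diagonal matrix $P=t=\diag(t_1,\ldots,t_n)$ we have
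\begin{equation}\label{coords}
y_j^2=\frac{t_j}{t_{j+1}},\qquad y^\rho=\prod_{j=1}^n t_j^{(n+1-2j)/4},\qquad y^{-\rho}H_a=\prod_{j=1}^n t_j^{a_j}.
\end{equation}
We put $\theta_j=t_j\,\partial/\partial t_j$. On functions of $y$ this is $\frac12(y_j\,\partial/\partial y_j-y_{j-1}\,\partial/\partial y_{j-1})$, where terms in $y_0$ and $y_n$ are omitted.

\section{The recurrence for general \boldmath $n$}

Let $\partial_{j\ell}=\frac12(1+\delta_{j\ell})\,\partial/\partial p_{j\ell}$, so that the differential of a function $F(P)$ is $\sum_{j,\ell}\partial_{j\ell}F\,dp_{j\ell}$. The symmetric matrix $\partial=(\partial_{j\ell})$ has commuting entries. Let $\Delta_k$ be its upper left $k\times k$ minor, with $\Delta_0=1$. For $u\in\C$, define
\[
\Omega_u=(\det P)^{1+c}\circ\Delta_n\circ(\det P)^{-c},\qquad c=u+\frac{n-1}{4}.
\]
The change of variable $P\mapsto gPg^\top$ takes $\partial$ to $(g^\top)^{-1}\partial\, g^{-1}$. So it multiplies $\det P$ by $(\det g)^2$ and $\Delta_n$ by $(\det g)^{-2}$, and leaves $\Omega_u$ unchanged. Taking $g$ scalar, we see that $\Omega_u$ preserves homogeneity of degree zero. Hence $\Omega_u\in D$.

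The recurrence will be the Mellin transform of the equation $\Omega_uW_{n,a}=\lambda_a(\Omega_u)W_{n,a}$. To write this equation out, let $U_{n-1}$ be the set of $\mu\in\{0,1\}^{n-1}$ with no two adjacent ones, and put
\[
I_\mu=\{k:\mu_k=1\},\qquad J_\mu=\{1,\ldots,n\}\setminus\bigcup_{k\in I_\mu}\{k,k+1\}.
\]
Thus $U_{n-1}$ indexes the ways of cutting $\{1,\ldots,n\}$ into adjacent pairs $\{k,k+1\}$, $k\in I_\mu$, and singletons $\{j\}$, $j\in J_\mu$. Empty products equal $1$.

\begin{lem}\label{lem}
Let $f$ be smooth on $\mathscr H^n$, with $f(xz)=\Theta_\kappa(x)f(z)$ for all $x\in X_n$. Then, on diagonal matrices,
\begin{equation}\label{radial}
y^{-\rho}\,\Omega_uf=\sum_{\mu\in U_{n-1}}\ \prod_{j\in J_\mu}(\theta_j-u)\prod_{k\in I_\mu}(\kappa y_k)^2\ \bigl(y^{-\rho}f\bigr).
\end{equation}
\end{lem}

\begin{pf}
Put $F=(\det P)^{-c}f$, so that $F(xPx^\top)=\Theta_\kappa(x)F(P)$, and let $F_k(t)=(\Delta_kF)(t)$. To compute $F_k$ for $k\ge2$, we need only vary the upper left $k\times k$ block of $P$. We complete the square in this block:
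\[
\begin{pmatrix}A&b\\ b^\top&t_k\end{pmatrix}
=\begin{pmatrix}1&b/t_k\\0&1\end{pmatrix}
\begin{pmatrix}A-bb^\top/t_k&0\\0&t_k\end{pmatrix}
\begin{pmatrix}1&b/t_k\\0&1\end{pmatrix}^{\!\top}.
\]
As a function of $A$ and the column $b$, therefore,
\begin{align*}
F(A,b)&=e^{2i\kappa b_{k-1}/t_k}\,F(A-bb^\top/t_k,\,0)\\
&=e^{2i\kappa b_{k-1}/t_k}\Bigl(F(A,0)-\frac1{t_k}\sum_{j,\ell<k}b_jb_\ell\,\partial_{j\ell}F(A,0)+O(|b|^4)\Bigr).
\end{align*}
Since $\partial_{jk}=\frac12\,\partial/\partial b_j$ for $j<k$, it follows that, at $b=0$ and for every $A$,
\begin{equation}\label{second}
-\partial_{jk}\partial_{\ell k}F=\frac{1}{2t_k}\,\partial_{j\ell}F+\delta_{j,k-1}\delta_{\ell,k-1}\,\frac{\kappa^2}{t_k^2}\,F\qquad(j,\ell<k).
\end{equation}

Now expand $\Delta_k$ along its last row and column:
\[
\Delta_k=\partial_{kk}\Delta_{k-1}-\sum_{j,\ell<k}C_{j\ell}\,\partial_{jk}\partial_{\ell k},
\]
where the $C_{j\ell}$ are the cofactors in $\Delta_{k-1}$. These differentiate only in $A$, so they may be applied to \eqref{second}. As $\sum_{j,\ell<k}C_{j\ell}\partial_{j\ell}=(k-1)\Delta_{k-1}$ and $C_{k-1,k-1}=\Delta_{k-2}$, we get
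\begin{equation}\label{three}
F_k=\frac1{t_k}\Bigl(\theta_k+\frac{k-1}{2}\Bigr)F_{k-1}+\frac{\kappa^2}{t_k^2}\,F_{k-2}.
\end{equation}
This also holds for $k=1$, without the last term.

Finally, put $w_k=t_1\cdots t_k\,hF_k$, where $h=y^{-\rho}(\det t)^c=\prod_{j=1}^nt_j^{u+(j-1)/2}$ by \eqref{coords}. Then $w_0=y^{-\rho}f$ and $w_n=y^{-\rho}\Omega_uf$, and \eqref{three} becomes
\[
w_k=(\theta_k-u)\,w_{k-1}+(\kappa y_{k-1})^2\,w_{k-2}.
\]
Iterate this from $k=n$ downward. Each step removes a singleton $\{k\}$ or a pair $\{k-1,k\}$, so we obtain one term for each $\mu\in U_{n-1}$. The factors in a term commute, because they involve disjoint sets of the variables $t_j$. This is \eqref{radial}.
\hfill$\Box$\end{pf}

We can now prove the recurrence. Equation \eqref{ST} below is the main theorem of \cite{ST}, and \eqref{family} is the form of it given in \cite{OC}.

\begin{thm}\label{main}
Let $n\ge2$, and put $s_0=s_n=0$. For every $u\in\C$ we have, as meromorphic functions of $s$,
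\begin{equation}\label{family}
\sum_{\mu\in U_{n-1}}\biggl(\prod_{j\in J_\mu}(s_{j-1}-s_j-u)\biggr)T_{n,a}(s+\mu)=\biggl(\prod_{j=1}^n(a_j-u)\biggr)T_{n,a}(s).
\end{equation}
In particular, with $m_k=\bigl[(s_{k-1}-s_k-a_1)(s_k-s_{k+1}-a_1)\bigr]^{-1}$,
\begin{equation}\label{ST}
\sum_{\mu\in U_{n-1}}\biggl(\prod_{k\in I_\mu}m_k\biggr)T_{n,a}(s+\mu)=0.
\end{equation}
\end{thm}

\begin{pf}
Apply Lemma \ref{lem} to $H_a$, with $\kappa=0$. Only $\mu=0$ contributes, and \eqref{coords} gives $\lambda_a(\Omega_u)=\prod_{j}(a_j-u)$. Next apply the lemma to $W_{n,a}$, with $\kappa=\pi$. By Definition \ref{whit}, the function $w=y^{-\rho}W_{n,a}(y)$ satisfies
\begin{equation}\label{pde}
\sum_{\mu\in U_{n-1}}\ \prod_{j\in J_\mu}(\theta_j-u)\prod_{k\in I_\mu}(\pi y_k)^2\ w=\prod_{j=1}^n(a_j-u)\,w.
\end{equation}

By analytic continuation, we may assume that all the $\re s_j$ are large. Multiply \eqref{pde} by $E_s=\prod_j(\pi y_j)^{2s_j}$, and integrate by parts with respect to $\prod_jdy_j/y_j$. The adjoint of $\theta_j$ is $-\theta_j$, and
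\[
-\theta_jE_s=(s_{j-1}-s_j)E_s,\qquad E_s\prod_{k\in I_\mu}(\pi y_k)^2=E_{s+\mu}.
\]
This gives \eqref{family}. To justify the integration by parts, first insert a factor $\chi(\varepsilon\log y_1,\ldots,\varepsilon\log y_{n-1})$, where $\chi$ is smooth and compactly supported, with $\chi(0)=1$. There are then no boundary terms. Each $wE_{s+\mu}$ is integrable, so the terms in which this factor is differentiated are $O(\varepsilon)$, and dominated convergence applies to the others as $\varepsilon\to0$.

For \eqref{ST}, take $u=a_1$ in \eqref{family}, and divide by $\prod_{j=1}^n(s_{j-1}-s_j-a_1)$.
\hfill$\Box$\end{pf}

\begin{rem}{\rm
Our proof does not use the combinatorial lemma of \cite{ST}, but a determinant explains that lemma too. It asserts that
\[
\sum_{\mu\in U_{n-1}}\prod_{k\in I_\mu}m_k\,q_k\,r_{k+1}=0,\qquad q_j=z_{j-1}+s_j+a_1,\quad r_j=z_{j-1}+s_{j-1},
\]
where $z_0=0$, $z_{n-1}=-a_1$, and the other $z_j$ are arbitrary. Multiplied by $\prod_{j=1}^n(r_j-q_j)$, the sum is the determinant of the tridiagonal matrix whose $j$th row has entries $-r_j$, $r_j-q_j$, $q_j$ in columns $j-1$, $j$, $j+1$. Since $r_1=q_n=0$, every row sums to zero, and so the determinant vanishes. Essentially this matrix appears, factored into two bidiagonal ones, in \cite[proof of Theorem 2]{Giv} and \cite[Section 2.5]{OC}.}
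\end{rem}

\section{The case \boldmath $n=4$}

The parameter $u$ makes it easy to discard unwanted shifts. For any $n$, the choice $u=-s_1$ removes from the left-hand side of \eqref{family} every term with $\mu_1=0$, and the choice $u=s_{n-1}$ removes every term with $\mu_{n-1}=0$. (A specialization of the first kind is used in \cite[Section 2.5]{OC} for the coefficients of fundamental Whittaker functions.) For $n=4$ we recover two relations that are proved in \cite[Section 3]{ST} by repeated elimination and the symmetries of $T_{4,a}$.

\begin{prop}
Write $T=T_{4,a}$. Then
\begin{align*}
T(s)\prod_{j=1}^4(s_1+a_j)&=(s_1+s_2-s_3)(s_1+s_3)\,T(s_1+1,s_2,s_3)\\&\qquad+T(s_1+1,s_2,s_3+1),\\
T(s)\prod_{j=1}^4(s_3-a_j)&=(s_2+s_3-s_1)(s_1+s_3)\,T(s_1,s_2,s_3+1)\\&\qquad+T(s_1+1,s_2,s_3+1).
\end{align*}
\end{prop}

\begin{pf}
With $v_j=s_{j-1}-s_j-u$, equation \eqref{family} reads
\begin{align*}
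T(s)\prod_{j=1}^4(a_j-u)&=v_1v_2v_3v_4\,T(s)+v_3v_4\,T(s_1+1,s_2,s_3)+v_1v_4\,T(s_1,s_2+1,s_3)\\
&\qquad+v_1v_2\,T(s_1,s_2,s_3+1)+T(s_1+1,s_2,s_3+1).
\end{align*}
The first relation is the case $u=-s_1$, where $v_1=0$. The second is the case $u=s_3$, where $v_4=0$.
\hfill$\Box$\end{pf}

\end{document}
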